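\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title[Projective laminations by averaging]{Projective immersions of laminations by iterated averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of B.~Deroin's Kodaira-type theorems for compact laminations and for non-compact hermitian manifolds. Holomorphic sections are obtained by iterating an explicit averaging operator, and no hypothesis on vanishing cycles is needed.
\end{abstract}
\maketitle

\section*{Contents}

1. Introduction.

2. Statement of the results.

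3. Correction of almost holomorphic sections.

4. Peak sections.

5. Immersion of a non-compact complex manifold.

6. Immersion of laminations by complex manifolds.

References.

\section{Introduction}

By a theorem of K.~Kodaira \cite{Kodaira}, the high powers of a positive line bundle $E$ over a compact complex manifold have enough sections to embed the manifold in a projective space. B.~Deroin \cite{Deroin} proved a version of this theorem for compact spaces laminated by complex manifolds, such as those which arise as limit sets of holomorphic foliations, and another for non-compact manifolds of bounded geometry. The purpose of this note is to give a short proof of both.

On a lamination, the difficulty is that the sections must vary continuously from leaf to leaf. In \cite{Deroin}, H\"ormander's $L^2$ estimates provide exponentially decaying sections on the universal cover of each leaf. These are summed in Fuchsian series. The series are then shown to depend continuously on the geometry, and the covers of neighbouring leaves are compared on large domains. This last step requires that there be no vanishing cycle.

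We work instead on the whole space at once, in the uniform norm. Replacing a section $f$ of $E^{k}$ by a weighted mean of its values on balls of radius of order $1/\sqrt k$ defines an operator $P$ such that
\[ \|\db Pf\|\leq \frac12\|\db f\|,\qquad \|Pf-f\|\leq \frac{C}{\sqrt k}\|\db f\|. \]
The first inequality comes from one integration by parts, the second from Cauchy's formula in one variable. The iterates of $f$ therefore converge uniformly to a section which is holomorphic along the leaves. It is continuous because it is a uniform limit of continuous sections. The argument uses no $L^2$ estimate, no Hodge theory and no global property of the leaves.

\section{Statement of the results}

We write $B_r$ for the ball $\{|z|<r\}$ of $\CC^n$, $n\geq1$. A \textit{frame} of a hermitian holomorphic line bundle $E$ is a local holomorphic section $s$ without zeros, and its \textit{weight} $\varphi$ is given by $|s|^2=e^{-\varphi}$. The bundle is \textit{positive} if the matrices
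\[ H=\big(\partial^2\varphi/\partial\bar z_j\partial z_l\big)_{j,l} \]
are positive definite. They then define the curvature metric $g_E=\sum H_{jl}\,d\bar z_j\,dz_l$.

\subsection{Non-compact manifolds}

\begin{theorem}[Non-compact manifolds]\label{manifold}
Let $(M,g)$ be a hermitian manifold and $E\to M$ a holomorphic line bundle with a smooth positive metric. Suppose there is a constant $A$ such that every point is the centre of a holomorphic chart with image $B_1$, carrying a frame of $E$, in which
\begin{equation}\label{bounded}
|\varphi|\leq A,\qquad A^{-1}|dz|^2\leq g\leq A|dz|^2,\qquad A^{-1}|dz|^2\leq g_E\leq A|dz|^2 .
\end{equation}
Then there is a holomorphic immersion $\pi:M\to\CC P^N$ which is locally bilipschitz: for some $\delta>0$ and $K\geq 1$, it is a $K$-bilipschitz embedding on every ball of radius $\delta$.
\end{theorem}

This contains \cite[Th\'eor\`eme 2.2]{Deroin}, whose statement goes back to M.~Gromov \cite{Gromov}. There $g$ is complete and comparable to $g_E$, and the balls of a fixed radius $r$ for the curvature metric carry $2$-bilipschitz holomorphic coordinates and frames with uniformly bounded weights \cite[D\'efinition 3.1]{Deroin}. By completeness the image of such coordinates contains $B_{r/4}$. Restricting and rescaling gives \eqref{bounded}. The further bounds assumed there, on the Ricci curvature and the injectivity radius, will not be used. For the $L^2$ theory on manifolds of bounded geometry, see also X.~Ma and G.~Marinescu \cite{MM}.

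\subsection{Laminations}

A \textit{lamination by complex manifolds} of a Hausdorff space $X$ is given by charts $U\simeq B_r\times T$, with $T$ a topological space, whose transition maps are locally of the form $(z,t)\mapsto(z'(z,t),t'(t))$ with $z'$ holomorphic in $z$. A complex manifold is the case where $T$ is a point.

All derivatives are taken along the leaves. A function is $C^p$ if its derivatives in $z$ of order at most $p$ exist and are continuous in $(z,t)$. It is \textit{holomorphic} if it is continuous in $(z,t)$ and holomorphic in $z$; by Cauchy's formula it is then $C^p$ for all $p$. Holomorphic line bundles, sections and maps are defined accordingly.

\begin{theorem}[Laminations]\label{lamination}
Let $X$ be a compact space laminated by complex manifolds, carrying a holomorphic line bundle $E$ with a positive metric of class $C^2$. Then the lamination is projective: for any two distinct points $x,y$ of $X$ there is a holomorphic map $\pi:X\to\CC P^N$ which immerses every leaf and satisfies $\pi(x)\neq\pi(y)$.
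\end{theorem}

For smooth metrics and laminations without vanishing cycles, this is the main theorem of \cite{Deroin} (Th\'eor\`eme 2.5).\footnote{All references to \cite{Deroin} are to the arXiv text. We have not been able to consult the journal version, whose abstract does not mention vanishing cycles, and so we claim no priority for the removal of that hypothesis.} Whether a projective lamination can have a vanishing cycle is left open there. Paragraph \ref{example} shows that it can.

Meromorphic functions on laminations by hyperbolic Riemann surfaces with a total transversal had been constructed by \'E.~Ghys \cite{Ghys}. On hyperbolic laminations, J.~E.~Forn\ae ss and E.~F.~Wold \cite{FW} later solved the $\db$-equation with transverse continuity. For smooth Levi-flat CR manifolds, T.~Ohsawa and N.~Sibony \cite{OS} obtain embeddings of any finite regularity, and C.-Y.~Hsiao and G.~Marinescu \cite{HM} give another proof of this. These last three works rest on $L^2$ estimates.

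Several of our ingredients are classical. Kernels built from the Taylor expansion of the weight appear in the integral formulas of B.~Berndtsson and M.~Andersson \cite{BA}. The closest construction we know is that of the local reproducing kernels of R.~Berman, B.~Berndtsson and J.~Sj\"ostrand \cite{BBS}, who pass from local to global by H\"ormander's theorem. R.~M.~Range \cite{Range} derives global results on strictly pseudoconvex domains from a locally constructed integral formula, by means of compact operators. Peak sections are used as in G.~Tian \cite{Tian} and S.~K.~Donaldson \cite{Donaldson}. What we add is the identity \eqref{identity}, and the observation that it allows the local operator to be iterated.

Theorem \ref{lamination} is proved in Sections \ref{correction}, \ref{peaks} and \ref{prooflamination}. Section \ref{noncompact} serves only for Theorem \ref{manifold}.

\medskip

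\textit{Notation.} We write $\|\cdot\|$ for the supremum norm of sections of $E^k$ and of $(0,1)$-forms with values in $E^k$. Forms are measured with $g_E$, normalized so that the $d\bar z_j$ are orthonormal where $H=I$. Matrices carry the operator norm, and $a\cdot b=\sum a_jb_j$. The letter $C$ stands for constants depending only on $n$. We fix a smooth function $\beta:\CC^n\to[0,1]$ with compact support in $B_1$ and equal to $1$ on $B_{1/2}$.

\section{Correction of almost holomorphic sections}\label{correction}

In this section and the next, $X$ is a locally compact laminated space and $E\to X$ is a holomorphic line bundle with a positive $C^2$ metric.

We shall average against a compactly supported substitute for the Gaussian. For an integer $m\geq4$, let
\[ \rho(w)=c_m\Big(1-\frac{|w|^2}{m}\Big)_+^{m-1},\qquad w\in\CC^n, \]
where $c_m$ is chosen so that $\rho$ has integral $1$ for the Lebesgue measure $dw$. The function $(1-|w|^2/m)\rho$ is $C^1$, and
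\begin{equation}\label{kernel}
\frac{\partial}{\partial\bar w_l}\Big[\Big(1-\frac{|w|^2}{m}\Big)\rho\Big]=-w_l\,\rho .
\end{equation}
We have $c_m(1-|w|^2)_+\leq\rho\leq c_me^{-3|w|^2/4}$. The first inequality bounds $c_m$ independently of $m$. The second then does the same for the integral below. We can therefore fix $m\geq 4$, depending only on $n$, such that
\begin{equation}\label{choice}
\int(1+|w|^2)\,e^{2|w|^2/3}\rho(w)\,dw\leq\frac m8 .
\end{equation}

\begin{definition}
A chart $B_r\times T$ with $r\leq1$, together with a frame $s$ of $E$, is \textit{adapted} if the weight $\varphi$ and its differential vanish on $\{0\}\times T$, and if the real Hessian of $\varphi-|z|^2$ has norm at most $1/m$ everywhere. We call $r$ its \textit{radius}.
\end{definition}

In an adapted chart $|H-I|\leq1/m$. In particular the norms defined by $g_E$ and by the euclidean metric differ by a factor of at most $\sqrt2$. On each plaque, Taylor's formula gives
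\begin{equation}\label{taylor}
\tfrac23|v|^2\leq\varphi(z+v)-\varphi(z)-2\operatorname{Re}\big(\partial\varphi(z)\cdot v\big)\leq\tfrac43|v|^2 .
\end{equation}

\begin{lemma}\label{charts}
Every point of $X$ is the centre $(0,t_0)$ of arbitrarily small adapted charts.
\end{lemma}

\begin{proof}
Take a chart centred at the point and a frame $s$, and change $z$ linearly so that $H(0,t_0)=I$. The Taylor polynomial of order two of $\varphi(\cdot,t)$ at $0$ has the form
\[ 2\operatorname{Re}q(z,t)+\sum H_{jl}(0,t)\bar z_jz_l, \]
where $q$ is a holomorphic polynomial of degree at most two with coefficients continuous in $t$. The frame $e^qs$ has weight $\varphi-2\operatorname{Re}q$, which vanishes with its differential on $\{z=0\}$. The Hessian of $\varphi-2\operatorname{Re}q-|z|^2$ is continuous and vanishes at $(0,t_0)$. It remains to shrink the chart.
\end{proof}

\begin{definition}
A locally finite $C^1$ partition of unity $(\chi_i)$ is \textit{uniform} if $\sum|\db\chi_i|$ is bounded, and if there are adapted charts $U_i=B_{r_i}\times T_i$, with $\inf r_i>0$, such that $\chi_i$ has compact support in $B_{r_i/2}\times T_i$.
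\end{definition}

\begin{lemma}[Main Lemma]\label{main}
Suppose that $X$ has a uniform partition of unity. Then there is $k_0$ such that, for every $k\geq k_0$ and every $C^1$ section $f$ of $E^k$ with $\|\db f\|<\infty$, some holomorphic section $h$ of $E^k$ satisfies
\[ \|h-f\|\leq\frac{2m}{\sqrt k}\,\|\db f\|. \]
\end{lemma}

We first average in one chart, then patch and iterate.

\subsection{Local averages}

Let $U=B_r\times T$ be an adapted chart, and write $f=Fs^k$ on $U$. The variable $t$ is a parameter, which we omit. For $|z|<r-\sqrt{m/k}$ and $|w|\leq\sqrt m$, put
\begin{gather*}
G(z,w)=F\Big(z+\frac{w}{\sqrt k}\Big)\,e^{-\sqrt k\,\partial\varphi(z)\cdot w},\\
P_Uf(z)=\Big(\int G(z,w)\rho(w)\,dw\Big)\,s^k(z).
\end{gather*}
Since $\varphi$ is $C^2$, the function $G$ and its first derivatives in $z$ and $w$ are continuous in $(z,t,w)$. As $w$ ranges over a compact set, $P_Uf$ is a $C^1$ section.

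\begin{lemma}\label{local}
Wherever $P_Uf$ is defined,
\[ |\db P_Uf|\leq\frac14\|\db f\|\qquad\text{and}\qquad|P_Uf-f|\leq\frac{m}{\sqrt k}\|\db f\|. \]
\end{lemma}

\begin{proof}
Identify $(0,1)$-forms with vectors of $\CC^n$, and set
\[ u(z,w)=(\db F)\Big(z+\frac{w}{\sqrt k}\Big)\,e^{-\sqrt k\,\partial\varphi(z)\cdot w}. \]
The upper bound in \eqref{taylor}, with $v=w/\sqrt k$, says that
\[ \big|e^{-\sqrt k\,\partial\varphi(z)\cdot w}\big|\,|s^k(z)|\leq e^{2|w|^2/3}\,|s^k(z+v)|. \]
Hence the euclidean norm of $u$ satisfies
\begin{equation}\label{ubound}
|u(z,w)|\,|s^k(z)|\leq\sqrt2\,e^{2|w|^2/3}\,\|\db f\|.
\end{equation}
Differentiating $G$, we find
\[ \db_wG=\frac{u}{\sqrt k},\qquad\db_zG=u-\sqrt k\,G\,H(z)w. \]
By \eqref{kernel} and an integration by parts,
\[ \sqrt k\int G\,w\,\rho\,dw=\int\Big(1-\frac{|w|^2}{m}\Big)u\,\rho\,dw. \]
Therefore
\begin{equation}\label{identity}
\db_z\int G\rho\,dw=\int\Big[I-\Big(1-\frac{|w|^2}{m}\Big)H(z)\Big]u\,\rho\,dw .
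\end{equation}
Since $|H-I|\leq1/m$, the matrix in brackets has norm at most $(1+|w|^2)/m$ on the support of $\rho$. By \eqref{ubound} and \eqref{choice}, with a second factor $\sqrt2$ for the return to the metric $g_E$, we get
\[ |\db P_Uf|\leq\frac2m\cdot\frac m8\,\|\db f\|=\frac14\|\db f\|. \]

For the second inequality, apply the Cauchy--Pompeiu formula to the function $\lambda\mapsto G(z,\lambda w)$ on the unit disc, with area measure $d\sigma$:
\[ \frac1{2\pi}\int_0^{2\pi}G(z,e^{i\alpha}w)\,d\alpha-F(z)=\frac{1}{\pi\sqrt k}\int_{|\lambda|<1}\frac{\bar w\cdot u(z,\lambda w)}{\lambda}\,d\sigma(\lambda). \]
By \eqref{ubound}, the modulus of the right side, multiplied by $|s^k(z)|$, is at most $2|w|\sqrt{2/k}\;e^{2|w|^2/3}\|\db f\|$. Integrate against $\rho(w)\,dw$, a probability measure invariant under $w\mapsto e^{i\alpha}w$. The left side becomes $\int G\rho\,dw-F(z)$, and the inequality follows from $2|w|\leq1+|w|^2$ and \eqref{choice}.
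\end{proof}

\subsection{Proof of the Main Lemma}

Let $L=\sup\sum|\db\chi_i|$. Take $k$ so large that $\sqrt{m/k}<\inf r_i/2$ and $Lm/\sqrt k\leq1/4$. Then
\[ Pf=\sum_i\chi_i\,P_{U_i}f \]
is a $C^1$ section of $E^k$ over $X$. Because $\sum\db\chi_i=0$,
\[ \db Pf=\sum_i\chi_i\,\db P_{U_i}f+\sum_i\db\chi_i\otimes(P_{U_i}f-f). \]
Lemma \ref{local} now gives
\[ \|\db Pf\|\leq\frac12\|\db f\|,\qquad\|Pf-f\|\leq\frac m{\sqrt k}\|\db f\|. \]
By induction, for all $p\geq0$,
\[ \|\db P^pf\|\leq2^{-p}\|\db f\|,\qquad\|P^{p+1}f-P^pf\|\leq2^{-p}\frac m{\sqrt k}\|\db f\|. \]
Thus $P^pf$ converges uniformly on $X$ to a continuous section $h$ satisfying the required estimate. On every plaque $\db h=0$ in the sense of distributions, so $h$ is holomorphic. \qed

\section{Peak sections}\label{peaks}

Given an adapted chart with centre $x=(0,t_0)$ and a large integer $k$, we denote by $D_x$ the ball $B_{1/\sqrt k}\times\{t_0\}$.

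\begin{proposition}\label{peak}
Suppose that $X$ has a uniform partition of unity, and let $0<r\leq1$. There is $k_1$ with the following property. For every $k\geq k_1$, and every locally finite family of disjoint adapted charts of radius $r$ with given centres, there are holomorphic sections $h_0,\dots,h_n$ of $E^k$ such that:
\begin{itemize}
\item[(a)] $|h_j|\leq2$ on $X$, and $|h_j|\leq1/4$ outside the union of the charts;
\item[(b)] on the ball $D_x$ about each centre $x$, we have $|h_0|\geq1/2$, and the map $\Phi=(h_1/h_0,\dots,h_n/h_0)$ satisfies $|d\Phi-I|\leq1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
In each chart, choose a continuous function $\theta:T\to[0,1]$ with compact support and $\theta(t_0)=1$. With the convention $z_0=1$, set
\[ f_j=\beta(z/r)\,\theta(t)\,z_j\,s^k\qquad(0\leq j\leq n) \]
in each chart, and $f_j=0$ elsewhere. By \eqref{taylor} at the origin,
\[ e^{-2k|z|^2/3}\leq|s^k|\leq e^{-k|z|^2/3}. \]
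Thus $\|f_j\|\leq1$. The form $\db f_j$ vanishes where $|z|<r/2$, so $\|\db f_j\|\leq C\varepsilon_k$ with $\varepsilon_k=r^{-1}e^{-kr^2/12}$. The Main Lemma gives holomorphic sections $h_j$ with $\|h_j-f_j\|\leq C\varepsilon_k$. For large $k$ this proves (a). It also proves that $|h_0|\geq1/2$ on $D_x$, since $e^{-2/3}>1/2$.

For large $k$, on the ball $2D_x$ we have $f_j=z_js^k$ and $|s^k|\geq e^{-8/3}$. Hence $|h_j/s^k-z_j|\leq C\varepsilon_k$ there, and so $|\Phi(z)-z|\leq C\varepsilon_k$. Cauchy's inequalities give $|d\Phi-I|\leq C\sqrt k\,\varepsilon_k$ on $D_x$, and this tends to $0$. None of these bounds depends on the family of charts.
\end{proof}

\section{Immersion of a non-compact complex manifold}\label{noncompact}

In this section we prove Theorem \ref{manifold}. Bounds are called uniform when they do not depend on the point or on the chart.

\subsection{Nets and partitions of unity}\label{nets}

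By \eqref{bounded}, a path which starts in the ball $B_{1/2}$ of a chart and leaves the chart has length at least $1/(2\sqrt A)$. This has two consequences. First, on $B_{1/2}$ the distance of $g$ is uniformly comparable to the euclidean distance. Second, if a point lies in the balls $B_{1/2}$ of two charts, then a ball of fixed radius about it lies in both charts. On that ball the change of coordinates is bounded and holomorphic, and the difference of the two weights is bounded and pluriharmonic. Their derivatives of each order at the point are therefore uniformly bounded.

Fix $\delta_0>0$ such that $B_g(x,2\delta_0)\subset B_{1/2}$ in the chart centred at $x$, for every $x$. For $\delta\leq\delta_0$, a \textit{$\delta$-net} is a maximal subset of $M$ whose points are at mutual distance at least $\delta$. The balls of radius $\delta$ about its points cover $M$. By comparison of volumes, it has at most $\nu(\delta)$ points in any ball of radius $\delta_0$, for some integer $\nu(\delta)$.

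Choose $r$ and then $\delta$ so that $B_g(x,\delta)\subset B_{r/4}\subset B_r\subset B_g(x,\delta_0)$ in the chart centred at $x$, for every $x$. Let $z^i$ be the charts centred at the points of a $\delta$-net, and put
\begin{equation}\label{partition}
\chi_i=\beta(2z^i/r)\Big/\sum_l\beta(2z^l/r).
\end{equation}
The denominator is at least $1$, and has at most $\nu(\delta)$ non-zero terms at each point. So $(\chi_i)$ is a locally finite partition of unity whose derivatives of each order are uniformly bounded.

\subsection{Smoothing the metric}

To get adapted charts of a fixed radius, we use a standard regularization.

\begin{lemma}\label{smoothing}
The metric of $E$ can be modified so that $g_E$ remains comparable to $g$ and the weights are uniformly bounded in $C^3(B_{1/2})$.
\end{lemma}

\begin{proof}
Let $\varphi_i$ be the weight in the chart $z^i$, and let $\varphi_i^\tau$ be its convolution with a smooth non-negative mollifier of radius $\tau<1/4$. By \eqref{bounded}, $\varphi_i$ and $\Delta\varphi_i$ are uniformly bounded. The interior estimate for the euclidean Laplacian \cite[Theorem 3.9]{GT} gives
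\[ \|\varphi_i\|_{C^{1,1/2}(B_{3/4})}\leq C\Big(\sup_{B_1}|\varphi_i|+\sup_{B_1}|\Delta\varphi_i|\Big). \]
Hence $\varphi_i^\tau-\varphi_i=O(\sqrt\tau)$ in $C^1(B_{1/2})$, uniformly. Add the global function $\sum\chi_i(\varphi_i^\tau-\varphi_i)$ to every weight $\varphi$. This defines a metric with weights
\[ \tilde\varphi=\varphi+\sum_i\chi_i(\varphi_i^\tau-\varphi_i)=\sum_i\chi_i\big(\varphi_i^\tau+(\varphi-\varphi_i)\big). \]
Since $\partial\db\varphi=\partial\db\varphi_i$, the first expression gives
\[ \partial\db\tilde\varphi=\sum_i\chi_i\,\partial\db\varphi_i^\tau+O(\sqrt\tau). \]
Convolution preserves the inequalities $A^{-1}I\leq H\leq AI$. So the new curvature metric is comparable to $g$ once $\tau$ is small enough. Fix such a $\tau$. The second expression and the bounds of paragraph \ref{nets} then bound $\tilde\varphi$ uniformly in $C^3(B_{1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{manifold}}

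Give $E$ the metric of Lemma \ref{smoothing}. In the proof of Lemma \ref{charts}, the linear change of coordinates, its inverse and the third derivatives of the weight are now uniformly bounded. Every point $x$ is therefore the centre of an adapted chart of a fixed radius $r$, which we may take to lie in $B_g(x,\delta_0/2)$. These charts are uniformly bilipschitz. Applied to them, formula \eqref{partition} gives a uniform partition of unity. Fix $k$ as in Proposition \ref{peak}.

We conclude by splitting a net, as in \cite[Section 5]{Deroin}. Choose $\delta\leq\delta_0$ such that $B_g(x,2\delta)\subset\frac12D_x$ for all $x$, and let $S$ be a $\delta$-net. Each point of $S$ is at distance less than $\delta_0$ from fewer than $\nu=\nu(\delta)$ others. A greedy colouring therefore splits $S$ into sets $S_1,\dots,S_\nu$, in each of which the mutual distances are at least $\delta_0$. The adapted charts centred at the points of $S_a$ are disjoint and form a locally finite family. Let $h^a_0,\dots,h^a_n$ be the sections given for them by Proposition \ref{peak}, and put
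\[ \pi=[h^a_j]_{1\leq a\leq\nu,\ 0\leq j\leq n}:M\to\CC P^{\nu(n+1)-1}. \]

Every ball of radius $\delta$ lies in $\frac12D_x$ for some $a$ and some $x\in S_a$. On $D_x$ we have $|h_0^a|\geq1/2$. So $\pi$ is defined there, and its affine coordinates $h^b_j/h^a_0$ are bounded by $4$. By Cauchy's inequalities they are uniformly Lipschitz on $\frac12D_x$. Moreover $n$ of them form the map $\Phi$, and $|\Phi(z)-\Phi(z')|\geq|z-z'|/2$ by (b) and the convexity of $D_x$. On a fixed bounded subset of an affine chart, the euclidean and Fubini--Study distances are comparable. Hence $\pi$ is uniformly bilipschitz on the balls of radius $\delta$. \qed

\section{Immersion of laminations by complex manifolds}

\subsection{Proof of Theorem \ref{lamination}}\label{prooflamination}

Each point of $X$ is the centre $(0,t_0)$ of an adapted chart $B_r\times T$. In this chart consider the function $\beta(2z/r)\theta(t)$, where $\theta\geq0$ is continuous with compact support and $\theta(t_0)=1$. By compactness, finitely many of these functions have an everywhere positive sum. Dividing them by that sum gives a uniform partition of unity.

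Now apply Proposition \ref{peak} to a single chart centred at an arbitrary point. We get holomorphic sections $h_0,\dots,h_n$ of some power of $E$ such that, at this point, $h_0\neq0$ and $d\Phi$ is invertible. Both conditions are open in $X$. So there are finitely many such systems of sections, one of which satisfies both conditions at any given point of $X$.

Let $x\neq y$. Apply the Proposition, with the same large $k$, to a chart centred at $x$ which misses $y$, and then to a chart centred at $y$ which misses $x$. We get two holomorphic sections $a$ and $b$ of $E^k$ with
\[ |a(x)|\geq\tfrac12>\tfrac14\geq|b(x)|,\qquad|b(y)|\geq\tfrac12>\tfrac14\geq|a(y)|. \]

We may replace $(a,b)$ by $(a^p,b^p)$. We may also replace any of the systems $(h_j)$ by $(h_0^{p-1}h_j)$, which changes neither $\Phi$ nor the zeros of $h_0$. With a suitable exponent $p$ in each case, all our sections belong to the same power of $E$. Take them as homogeneous coordinates of a map $\pi:X\to\CC P^N$. This map is defined everywhere, is holomorphic, and immerses every leaf. Finally $\pi(x)\neq\pi(y)$, because $|a|>|b|$ at $x$ while $|a|<|b|$ at $y$. \qed

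\subsection{Example: a projective lamination with a vanishing cycle}\label{example}

A \textit{vanishing cycle} is a loop which is not null-homotopic in its leaf, but is a uniform limit of loops which are null-homotopic in theirs. Let $T=\{0\}\cup\{2^j:j\in\mathbf Z\}$, and let $X$ be the quotient of $(\CC\times T)\setminus\{(0,0)\}$ by $(z,t)\mapsto(2z,2t)$. This compact lamination consists of the torus leaf of the Reeb component and one plane spiralling onto it. The circle $\{|z|=1,\ t=0\}$ is a vanishing cycle.

For $a\in\CC^*$, put
\[ F_a(z,t)=\sum_{j\in\mathbf Z,\ 2^j\geq t}R_a(2^{-j}z),\qquad R_a(\zeta)=\frac{\zeta}{\zeta^2-a^2}. \]
The terms are $O(2^{-|j|})$, locally uniformly on $\CC$ as $j\to+\infty$, and locally uniformly on $\CC^*$ as $j\to-\infty$. Also $F_a(2z,2t)=F_a(z,t)$. So $F_a$ is a holomorphic map $X\to\CC P^1$.

A point $(z,t)$ with $z\neq0$ is a simple pole of $F_a$ when $a=2^{-j}z$ and $2^j\geq t$. At a point $(0,t)$, the derivative of $F_a$ is $-2/(a^2t)\neq0$. By compactness, finitely many of the $F_a$ define a map $X\to(\CC P^1)^N$ which immerses the leaves. The pull-back of $\mathcal O(1,\dots,1)$ by this map is positive, so $X$ is projective by Theorem \ref{lamination}.

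\end{document}
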